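# The symplectic leaves of $T^*P/G$ without symplectic reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackenzie, Odzijewicz and Sliżewska describe the symplectic leaves of $T^*P/G$ in two ways: as affine bundles over bundles of coadjoint orbits, and as fibre bundles over $T^*(P/G)$. We prove their theorem from the definitions, using one parametrisation of a momentum level and one dimension count. The proof needs no connection, reduction theorem, dual pair theory or Lie–Poisson geometry. We also determine exactly when the projection to $T^*(P/G)$ is Poisson, and recover their exact sequence of Poisson VB-groupoids.

## 1. The theorem and its history

### Notation

Let $\mu:P\to M$ be a right principal $G$-bundle with $P$ connected. On a cotangent bundle $T^*N$, let $\theta_N$ be the tautological form and put $\omega_N=d\theta_N$. Our conventions are $i_{X_f}\omega=-df$ and $\{f,g\}=X_fg=\omega(X_f,X_g)$.

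Define the equivariant map $J:T^*P\to\mathfrak g^*$ by $J(\varphi)(\xi)=\varphi(\xi_P)$, where $\xi_P$ is the vector field generated by $\xi\in\mathfrak g$. Consider the vector bundles over $M$
$$E=T^*P/G,\qquad B=P\times_G\mathfrak g^*.$$
Let $q:T^*P\to E$ be the quotient map. It identifies $T^*P$ with the pullback of $E$ to $P$. Define $j:E\to B$ by $j(q\varphi)=[p,J\varphi]$ for $\varphi\in T_p^*P$.

The Poisson bracket on $E$ is defined by $\{f,g\}\circ q=\{f\circ q,g\circ q\}$. Equivalently, $Tq$ sends $X_{f\circ q}$ to $X_f$. This bracket is linear: the fibrewise linear functions on $E$ are the functions $\ell_Y(q\varphi)=\varphi(Y)$, with $Y$ an invariant vector field, and $\{\ell_Y,\ell_Z\}=\ell_{[Y,Z]}$.

Two points lie in the same *symplectic leaf* if they can be joined by finitely many integral curves of Hamiltonian vector fields. The form on a leaf is specified by $\omega(X_f,X_g)=\{f,g\}$. We do not assume that leaves are symplectic manifolds; here this comes out of the proof.

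A coadjoint orbit $\mathcal O$ has its usual structure of immersed submanifold of $\mathfrak g^*$, for which the orbit maps $G\to\mathcal O$ are surjective submersions. Put $B_{\mathcal O}=P\times_G\mathcal O$. This is a bundle over $M$ with fibre $\mathcal O$.

**Theorem** ([MOS, Theorem 3.5]).

1. The map $j:E\to B$ is an affine bundle. Its fibre over $[p,\chi]$ is an affine space over $T^*_{\mu(p)}M$.
2. The symplectic leaves of $E$ are exactly the sets $S=S_{\mathcal O}=J^{-1}(\mathcal O)/G$. Each is an affine bundle $j:S\to B_{\mathcal O}$.
3. For every smooth section $\sigma:B_{\mathcal O}\to S$, the map
$$\pi_\sigma:S\to T^*M,\qquad \pi_\sigma(x)=x-\sigma(jx),$$
is a fibre bundle with fibre $\mathcal O$. Its total space and base are symplectic, but $\pi_\sigma$ is not Poisson in general.
4. If $\mathcal O$ is a point, then $\pi_\sigma$ is a diffeomorphism, but in general not a symplectomorphism. The difference $\omega_S-\pi_\sigma^*\omega_M$, called the magnetic term, is the pullback of a closed 2-form on $M$.

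We prove the two negative assertions in a strong form: if $\dim M\ge2$, then for every $P$ and every $\mathcal O$ some $\pi_\sigma$ is not Poisson. The words "in general" are absent from part 4 in [MOS]. They are needed, since $\mathcal O=\{0\}$ and $\sigma=0$ give a symplectomorphism. Unlike [MOS], we do not assume that $G$ is connected.

### Previous proofs

The substance of the theorem goes back to Sternberg [St], Weinstein [W] and Montgomery [Mo]. The magnetic term is treated by Abraham–Marsden [AM] and Kummer [K]. Marsden and Perlmutter [MP] compute the leaves and their forms using a connection. See [OR] for a survey.

I know three routes to the full statement.

- **Dual pairs.** The proof in [MOS] obtains the leaves from the leaf correspondence for the dual pair $E\leftarrow T^*P\to\mathfrak g^*$, quoted from [CW].
- **Reduction and momentum shift.** One constructs the Marsden–Weinstein quotient $J^{-1}(\chi)/G_\chi$ [MW] and identifies it with a leaf. One then shifts by a $G_\chi$-invariant 1-form and proves that its differential descends to $P/G_\chi$ [AM, K, OR].
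- **Local products.** Over a trivialising open set $U$, Lie–Poisson reduction gives $E|_U\cong T^*U\times\mathfrak g^*$. The Kirillov–Kostant–Souriau theorem gives the local leaves $T^*U\times\mathcal O$, which are then glued. This is the quickest route to state, but it takes the case $M=\text{point}$ of the theorem as an input.

### What is new

The two computations we use are classical. They are the momentum shift [AM, K], and Noether's theorem combined with the dimension count that underlies dual pairs [CW].

The simplification is to perform the shift first, on the level set $J^{-1}(\chi)$, directly from the given section $\sigma$. One formula then shows that this level set is connected, has dimension $\dim E$, and submerses onto $S$. Both 2-forms in the theorem are defined downstairs and then pulled back, so nothing has to be shown to descend.

Compared with the reduction route, this removes:

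- the quotient by $G_\chi$ and its comparison with $J^{-1}(\mathcal O)/G$;
- the computation of the kernel of $\omega_P$ on $J^{-1}(\chi)$;
- the descent arguments for the symplectic form and for the magnetic form;
- the choice of a connection.

Compared with the local product route, it removes both quoted theorems and the gluing. One argument handles every $M$, and it would be essentially no shorter for a point. Neither the stabiliser $G_\chi$ nor the Lie bracket of $\mathfrak g$ appears in the proof.

Section 3 adds an exact criterion for $\pi_\sigma$ to be Poisson, which I have not found stated for arbitrary orbits and sections. Section 4 derives the groupoid results of [MOS] without their theory of duals and quotients of VB-groupoids. The proof of the theorem depends on neither section.

## 2. Proof of the theorem

**Step 1: the bundles.** Let $p\in P$ and $m=\mu(p)$. Transposing the exact sequence $0\to\mathfrak g\to T_pP\to T_mM\to0$ gives the exact sequence
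$$0\to T_m^*M\xrightarrow{\ \mu^*\ }T_p^*P\xrightarrow{\ J\ }\mathfrak g^*\to0. \tag{1}$$
These maps are equivariant, so they induce an exact sequence of vector bundles over $M$:
$$0\to T^*M\to E\xrightarrow{\ j\ }B\to0. \tag{2}$$
A surjection of vector bundles is an affine bundle modelled on its kernel. This proves part 1.

The set $S=j^{-1}(B_{\mathcal O})$ is the restriction of this affine bundle to $B_{\mathcal O}$. It is therefore an immersed submanifold of $E$ and an affine bundle over $B_{\mathcal O}$. Sections exist by a partition of unity. Any section $\sigma$ chooses an origin in each fibre, and so gives a diffeomorphism
$$(j,\pi_\sigma):S\longrightarrow B_{\mathcal O}\times_MT^*M. \tag{3}$$
Thus $\pi_\sigma$ is the pullback of the bundle $B_{\mathcal O}\to M$ to $T^*M$. It is a fibre bundle with fibre $\mathcal O$, and a diffeomorphism if $\mathcal O$ is a point.

**Step 2: the parametrisation.** Fix $\chi\in\mathcal O$ and let $L=J^{-1}(\chi)$, a regular level set by (1). The map $b:P\to B_{\mathcal O}$, $b(p)=[p,\chi]$, is a surjective submersion, because in a local trivialisation it is $(m,g)\mapsto(m,g\cdot\chi)$.

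Define a smooth 1-form $a$ on $P$ by $q(a_p)=\sigma(b(p))$. Then $J(a_p)=\chi$. By (1), the map
$$\Psi:P\times_MT^*M\to L,\qquad \Psi(p,\rho)=a_p+\mu^*\rho,$$
is a diffeomorphism. Under the identification (3), the composite $\Phi=q\circ\Psi$ is simply
$$\Phi(p,\rho)=(b(p),\rho).$$
Since $P\times_MT^*M$ is a vector bundle over the connected manifold $P$, we read off:

> $L$ is connected, $\dim L=\dim P+\dim M=\dim E$, and $q:L\to S$ is a surjective submersion.

**Step 3: the leaves.** For $\xi\in\mathfrak g$, let $\hat\xi$ be its generator on $T^*P$. The form $\theta_P$ is invariant, and $\theta_P(\hat\xi)=J^\xi:=\langle J,\xi\rangle$. Cartan's formula therefore gives $\hat\xi=X_{J^\xi}$. For $f\in C^\infty(E)$ it follows that
$$X_{f\circ q}J^\xi=-\hat\xi(f\circ q)=0.$$
So the fields $X_{f\circ q}$ are tangent to $L$. Their values at any point form a space of dimension $\dim E$, since $q$ is a submersion and $\omega_P$ is nondegenerate. As $\dim E=\dim L$, they fill each tangent space of $L$. Applying $Tq$, we find that *the fields $X_f$ are tangent to $S$ and fill each of its tangent spaces.*

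The sets $S_{\mathcal O}$ partition $E$. By tangency and uniqueness for ordinary differential equations, an integral curve of $X_f$ spends an open set of times in each of them. Hence it stays in one. Conversely, choose fields $X_{f_1},\dots,X_{f_r}$ that form a basis of $T_xS$. By the inverse function theorem, composing their flows carries $x$ to every point of a neighbourhood of $x$ in $S$. So $S$ is a disjoint union of leaves, each open in $S$. Since $S=q(L)$ is connected, it is a single leaf. This proves part 2.

**Step 4: the forms.** The rule
$$\omega_S(X_f,X_g)=\{f,g\}=dg(X_f)=-df(X_g)$$
defines a skew form on each $T_xS$. The last two expressions show that it is well defined and nondegenerate. Its pullback to $L$ is $\omega_P|_L$, because both forms take the value $\{f,g\}\circ q$ on $(X_{f\circ q},X_{g\circ q})$.

Let $(v,w)$ be tangent to $P\times_MT^*M$ at $(p,\rho)$. By the definition of the tautological form,
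$$(\Psi^*\theta_P)(v,w)=a_p(v)+\rho(T\mu\,v)=a(v)+\theta_M(w).$$
Differentiating, and omitting pullbacks by the two projections, we get
$$\Phi^*\omega_S=da+\omega_M. \tag{4}$$
Since $\Phi$ has local sections, $\omega_S$ is smooth and closed, hence symplectic.

Put $F=\sigma^*\omega_S$, a closed 2-form on $B_{\mathcal O}$. Restricting (4) to $\rho=0$ gives $b^*F=da$. Therefore
$$\boxed{\ \omega_S=\pi_\sigma^*\omega_M+j^*F,\qquad b^*F=da,\ } \tag{5}$$
because the two sides of the first equation have the same pullback under $\Phi$. If $\mathcal O$ is a point, then $B_{\mathcal O}=M$, and (5) gives the magnetic term of part 4.

It remains to prove the negative assertions. If $\dim M\ge2$, choose a 1-form $\eta$ on $M$ with $d\eta\ne0$. Then $\sigma-\eta$ is another section, and $\pi_{\sigma-\eta}=t_\eta\circ\pi_\sigma$, where $t_\eta$ is fibrewise translation by $\eta$. If both projections were Poisson, then $t_\eta$ would be Poisson, since $\pi_\sigma$ is onto. But $t_\eta^*\omega_M=\omega_M+d\eta\neq\omega_M$. So at least one of the two projections is not Poisson, and in particular is not a symplectomorphism. This completes parts 3 and 4. ∎

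## 3. When the projection is Poisson

By (3), $\dim S=\dim\mathcal O+2\dim M$. Hence $\dim\mathcal O$ is even, say $\dim\mathcal O=2k$.

**Proposition.** The map $\pi_\sigma$ is Poisson if and only if $(da)^{k+1}=0$.

*Proof.* Write $\pi=\pi_\sigma$ and $\beta=\omega_S-\pi^*\omega_M$. At $x\in S$, let $W\subset T_xS$ be the space of vectors $X_{h\circ\pi}(x)$, for $h\in C^\infty(T^*M)$. It has dimension $2\dim M$.

If $i_v\beta=0$, then $i_v\omega_S=\pi^*(i_{T\pi\,v}\omega_M)$ is the pullback of a covector, so $v\in W$. Thus $\ker\beta\subset W$. For $v=X_{h\circ\pi}(x)$ we have
$$i_v\beta=\pi^*\big(i_{X_h-T\pi\,v}\,\omega_M\big),$$
which vanishes exactly when $T\pi\,v=X_h$.

So $\pi$ is Poisson if and only if $\ker\beta=W$ at every point. Given the inclusion above, this means $\operatorname{rank}\beta\le2k$, that is, $\beta^{k+1}=0$. Finally, $\Phi^*\beta=da$ by (4), and $\Phi$ is a surjective submersion. ∎

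For $k=0$ this is the classical condition that the magnetic term vanish. For general $k$ it is in the spirit of the relation between coupling forms and curvature in [GLS].

**Examples.**

- If $\dim M\le1$, then $F^{k+1}=0$ because $\dim B_{\mathcal O}\le 2k+1$. So every $\pi_\sigma$ is Poisson, and the hypothesis $\dim M\ge2$ above is sharp.
- For the Hopf bundle $S^3\to S^2$ and $\chi\neq0$, no section gives a symplectomorphism. Indeed, $a$ vanishes nowhere because $J(a_p)=\chi$. A closed 1-form on $S^3$ is exact, and so vanishes somewhere.
- A connection form $A$ gives the section $\sigma[p,\chi']=q\langle\chi',A_p\rangle$, for which $a=\langle\chi,A\rangle$. If $\mathcal O=\{\chi\}$, then $\chi$ annihilates $[\mathfrak g,\mathfrak g]$, so $F$ is the $\chi$-component of the curvature. This is the magnetic term of [St, W, K].

## 4. The groupoid statements

We now recover the exact sequence of [MOS, Section 4] and the description of its leaves.

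Let $\Gamma=(P\times P)/G\rightrightarrows M$ be the gauge groupoid. For $\varphi\in T_p^*P$ and $\psi\in T_{p'}^*P$, write $(\varphi,\psi)$ for the covector $(u,v)\mapsto\varphi(u)-\psi(v)$ on $P\times P$. In these terms the canonical symplectic form is $\mathrm{pr}_1^*\omega_P-\mathrm{pr}_2^*\omega_P$, and the momentum map is $J\varphi-J\psi$.

Sequence (2) for the principal bundle $P\times P\to\Gamma$ reads
$$0\to T^*\Gamma\to E_2=\frac{T^*P\times T^*P}{G}\xrightarrow{\ j_2\ }B_2=\frac{P\times\mathfrak g^*\times P}{G}\to0, \tag{6}$$
where $j_2[\varphi,\psi]=[p,J\varphi-J\psi,p']$. Here $E_2\rightrightarrows E$ is the gauge groupoid of $T^*P\to E$, and $B_2\rightrightarrows M$ is the semidirect product of $\Gamma$ with $B$. Their products are
$$[\varphi,\psi][\psi,\lambda]=[\varphi,\lambda],\qquad [p,\chi,p'][p',\chi',p'']=[p,\chi+\chi',p''].$$

Give $B_2\to\Gamma$ its fibrewise Lie–Poisson structure. To fix the sign, we regard its linear functions as invariant vertical vector fields on $P\times P$, with their Lie bracket. Functions on $\Gamma$ are Casimirs.

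**Corollary.**

(a) The leaves of $E_2$ are the sets $\Sigma_{\mathcal O}=\{J\varphi-J\psi\in\mathcal O\}/G$. They have the structure given by the theorem, with $\Gamma$ in place of $M$. The leaf $\Sigma_{\{0\}}$ is $T^*\Gamma$ with its canonical form.

(b) Sequence (6) is an exact sequence of VB-groupoids over $\Gamma$. Its first term is the cotangent groupoid $T^*\Gamma\rightrightarrows E$ of [CDW], whose orbits are the leaves $S_{\mathcal O}$.

(c) All three terms of (6) are Poisson groupoids, and both maps are Poisson.

(d) The target and source maps $\Sigma_{\mathcal O}\to E$ are Poisson and anti-Poisson respectively. The action of $T^*\Gamma$ on $\Sigma_{\mathcal O}$ by multiplication has Lagrangian graph.

*Proof.* (a) Apply the theorem to $P\times P$. For the last assertion, take $\sigma=0$ in (5).

(b) The identity $(J\varphi-J\psi)+(J\psi-J\lambda)=J\varphi-J\lambda$ says that $j_2$ is a groupoid morphism. Its kernel $T^*\Gamma=\{J\varphi=J\psi\}/G$ is therefore a subgroupoid. In all three groupoids the structure maps are fibrewise linear. The source maps are fibrewise onto; for the kernel, this holds because $J$ is onto on each $T_p^*P$. So all three are VB-groupoids.

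In the cotangent groupoid, target and source are given by evaluation on the right- and left-invariant vectors $[u,0]$ and $[0,-v]$. This gives $[\varphi]$ and $[\psi]$. Its product is defined by $\langle\alpha\alpha',U\cdot U'\rangle=\langle\alpha,U\rangle+\langle\alpha',U'\rangle$. Our product satisfies this rule, since
$$\varphi(u)-\lambda(w)=\big(\varphi(u)-\psi(v)\big)+\big(\psi(v)-\lambda(w)\big).$$
Two points of $E$ are joined by an arrow of $T^*\Gamma$ exactly when they have representatives with equal momentum. This means that they lie in the same $S_{\mathcal O}$.

(d) The first assertion follows from the same assertion for the two projections of $T^*P\times\overline{T^*P}$, where a bar reverses the sign of the Poisson structure. For the second, consider
$$C=\{((\varphi,\psi),(\psi,\lambda),(\varphi,\lambda))\}\subset T^*(P\times P)\times T^*(P\times P)\times\overline{T^*(P\times P)}.$$
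On $C$, the six copies of $\omega_P$ cancel in pairs. Since $C$ has half the ambient dimension, it is Lagrangian.

Fix $\chi\in\mathcal O$, and take the part of $C$ where $J\varphi=J\psi$ and $J\psi-J\lambda=\chi$. It is the fibre product $T^*\Gamma\times_E\{J\psi-J\lambda=\chi\}$. By Step 2 it submerses onto $T^*\Gamma\times_E\Sigma_{\mathcal O}$, which parametrises the graph of the action. By Step 4 the leaf forms pull back to the canonical forms, so the graph is isotropic.

Since $\dim E=\dim\Gamma$, the graph has dimension $\dim\Gamma+\dim\Sigma_{\mathcal O}$. This is half the dimension of $T^*\Gamma\times\Sigma_{\mathcal O}\times\overline{\Sigma_{\mathcal O}}$, so the graph is Lagrangian. The argument for right multiplication is symmetric.

(c) The case $\mathcal O=\{0\}$ of (d) says that $T^*\Gamma$ is a symplectic groupoid. Its inclusion in $E_2$ is Poisson because it is a leaf. The map $j_2$ is Poisson because
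$$\{\ell_Y,\ell_Z\}=\ell_{[Y,Z]},\qquad \{\ell_Y,h\}=Yh=0,\qquad \{h,h'\}=0$$
for invariant vertical fields $Y,Z$ and functions $h,h'$ on $\Gamma$.

Poisson maps therefore carry $C$ onto the multiplication graphs of $E_2$ and of $B_2$. For surjectivity in the second case, take $\psi=0$, $J\varphi=\chi$ and $J\lambda=-\chi'$. If two functions vanish on either graph, their pullbacks vanish on the Lagrangian submanifold $C$. So does the pullback of their bracket, and hence the bracket vanishes on the graph. Both graphs are thus coisotropic, which is the definition of a Poisson groupoid. ∎
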